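\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\pv}{\operatorname{p.v.}}

\title{Dilation invariant bilinear inequalities for non-elliptic
operators in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begingroup
\narrower\noindent
{\it Abstract.} We give a necessary and sufficient condition for a dilation
invariant sesquilinear form in the plane to be majorized by the product of the
$L^1$-norms of two differential expressions. The operators may be matrix-valued
and non-elliptic, and the dilations may be anisotropic. In particular, we settle
the non-elliptic part of the bilinear embedding problem, left open by Stolyarov.
The sections are: 1.~Symbols near a characteristic, 2.~Multipliers with poles,
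3.~Criterion for arbitrary systems, 4.~Solution of the bilinear embedding
problem, 5.~Uniform estimate without ellipticity.
\par
\endgroup

\section*{Introduction}

The simplest of the estimates studied in this article is the inequality
\begin{equation}\label{gag}
\Bigl|\int_{\R^2}u\,\overline v\,dx\Bigr|\le
\frac14\,\|\partial_1u\|_{L^1}\|\partial_2v\|_{L^1},
\qquad u,v\in C_0^\infty(\R^2),
\end{equation}
which goes back to Gagliardo \cite{G}. Neither factor on the right controls the
$L^2$-norm of the corresponding function, so (\ref{gag}) is not a consequence of
linear embedding theorems.

\smallskip

Maz'ya and Shaposhnikova \cite{MS} found estimates of this kind for the Laplace
operator. In the plane, the integral of a quadratic form of $\nabla u$ is
dominated by $\|\Delta u\|^2_{L^1}$ exactly when the form has zero trace. Their
proof rests on the boundedness of the Fourier transform of a homogeneous
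multiplier with zero mean on the unit circle.

\smallskip

An anisotropic counterpart of these estimates is
\begin{equation}\label{BE}
\Bigl|\int_{\R^2}|\xi_1|^{2\alpha}|\xi_2|^{2\beta}\,\hat u\,
\overline{\hat v}\,d\xi\Bigr|
\le C\,\|(D_1^k-aD_2^l)u\|_{L^1}\,\|(D_1^k-\overline bD_2^l)v\|_{L^1}.
\end{equation}
Here $D_j=-i\partial_j$, $k$ and $l$ are positive integers, $a$ and $b$ are
nonzero complex numbers, $\alpha,\beta\ge0$, and, as dilations require,
\begin{equation}\label{hom}
\frac{2\alpha+1}{k}+\frac{2\beta+1}{l}=2 .
\end{equation}
A special case of (\ref{BE}) was used by Kislyakov, Maksimov, and Stolyarov
\cite{KMS} in the isomorphic theory of spaces of smooth functions. Stolyarov
\cite{S1} raised the problem of describing all parameters for which (\ref{BE})
holds, and solved it when both operators are elliptic. In the non-elliptic case
he obtained partial results, connected the question with Strichartz estimates,
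and left the classification open.

\smallskip

We complete it in Theorem \ref{thBE}, Section 4. Let at least one of the
operators be non-elliptic. If $k\ne l$, then (\ref{BE}) holds if and only if
$a\ne b$. Thus, in contrast with the elliptic case, no cancellation is needed and
all exponents satisfying (\ref{hom}) are admissible. If $k=l$, the inequality
holds only for three explicit families of parameters.

\smallskip

This is deduced from Theorem \ref{main} in Section 3, which is a criterion for
\begin{equation}\label{gen}
\Bigl|\int_{\R^2}\langle R(\xi)\hat u,\hat v\rangle\,d\xi\Bigr|
\le C\,\|A(D)u\|_{L^1}\|B(D)v\|_{L^1}
\end{equation}
with arbitrary matrix differential operators $A(D)$, $B(D)$, homogeneous with
respect to a group of diagonal dilations. As in \cite{MS}, we represent the form
by a bounded kernel. The multiplier now has poles on the characteristic set, and
it can be changed there by a measure without affecting the form. On a curved
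characteristic such a measure may be used to remove the mean value. On a straight
one this is impossible. The auxiliary facts are collected in Sections 1 and 2.

\smallskip

Section 5 deals with the linear estimate
\begin{equation}\label{unif}
\|\nabla_{k-2}u\|_{L^\infty}\le C\,\|A(D)u\|_{L^1},
\end{equation}
where $A(D)$ is a homogeneous operator of order $k\ge2$ in $\R^2$ and
$\nabla_{k-2}u$ is the collection of derivatives of order $k-2$. For injectively
elliptic operators, Bousquet and Van Schaftingen \cite{BV} proved (\ref{unif})
under the cancellation condition of \cite{VS}, and Rai\c t\u a \cite{R} found a
necessary and sufficient condition. Their results hold in every dimension. We
remove the ellipticity assumption in the plane. Recent work on anisotropic linear
estimates and on nonquadratic integrands can be found in \cite{S2} and
\cite{LZ}.

\smallskip

We put $\hat u(\xi)=\int u(x)e^{-ix\cdot\xi}dx$ and denote the Hermitian product
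by $\langle\cdot,\cdot\rangle$. If $F=\hat f$, we write $\|F\|_W=\|f\|_{L^1}$.
This norm is submultiplicative, dominates the uniform norm, and is invariant
under affine changes of $\xi$. By $\chi$ we mean a fixed real even function in
$C_0^\infty(\R)$ equal to $1$ near zero.

\section{Symbols near a characteristic}

Fix $p_1,p_2>0$, and set $p=p_1+p_2$ and
$\delta_t\xi=(t^{p_1}\xi_1,t^{p_2}\xi_2)$. A function $h$ is called homogeneous
of degree $m$ if $h(\delta_t\xi)=t^mh(\xi)$ for $t>0$. In $\R^2\setminus\{0\}$ we
use the smooth coordinates $(\rho,\varphi)$ given by $\xi=\delta_\rho\omega$,
$\omega=(\cos\varphi,\sin\varphi)$. Then
\begin{equation}\label{polar}
d\xi=\rho^{p-1}J(\varphi)\,d\rho\,d\varphi,\qquad
J=p_1\cos^2\varphi+p_2\sin^2\varphi .
\end{equation}
The curves $\varphi=const$ are called orbits. An orbit is a ray if $p_1=p_2$ or
if it lies on a coordinate axis. Every other orbit has nowhere vanishing
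curvature and is called curved.

A line formed by two opposite orbits and the origin is called invariant. With such
a line we associate Cartesian coordinates $(\lambda,\eta)$, having the same
origin, in which the line is $\eta=0$. Note that $\delta_t$ multiplies $\lambda$
and $\eta$ by positive powers of $t$, that $\lambda\eta$ has degree $p$, and that
$\rho$ and $J$ are even in $\lambda$ and in $\eta$.

Let $A(\xi)$ be a nonzero matrix whose entries are complex polynomials,
homogeneous of the same degree $m$, and let $r$ be its maximal rank on $\R^2$. A
point $\xi\ne0$ is {\it characteristic} if the rank of $A(\xi)$ is less than $r$.
The minors of $A$ are polynomials. Hence the characteristic set consists of
finitely many orbits, and with each ray it contains the opposite one. Outside
this set and the origin, the Moore--Penrose inverse $A^+(\xi)$ is smooth,
rational, and homogeneous of degree $-m$, and $\Pi_A=AA^+$ is the orthogonal
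projector onto the range $\ran A(\xi)$.

\begin{lemma}\label{sym}
$(i)$ The projector $\Pi_A$ extends from the non-characteristic points to a
smooth function on $\R^2\setminus\{0\}$. This extension is constant on every
invariant line, the origin being excluded.

$(ii)$ Let $\theta\in C_0^\infty(\R^2\setminus\{0\})$ and let a vector $y$ belong
to $\ran A(\xi)$ for all $\xi$ in a neighborhood of ${\rm supp}\,\theta$. Then
there are smooth vector functions $U_\varepsilon$, supported in
${\rm supp}\,\theta$, such that $\|AU_\varepsilon-\theta y\|_W\to0$ as
$\varepsilon\to0$.
\end{lemma}

\noindent
{\bf Proof.} $(i)$ Fix $\varphi_0$ and put $s=\varphi-\varphi_0$. The Smith normal
form over the ring of germs of analytic functions gives, for small $s$,
\begin{equation}\label{smith}
A(\omega)=S(s)\Lambda(s)S_1(s).
\end{equation}
Here $S$ and $S_1$ are analytic and invertible, and the only nonzero entries of
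$\Lambda$ are $\Lambda_{jj}=s^{\nu_j}$, $1\le j\le r$, with integers $\nu_j\ge0$.
For $s\ne0$ the range of $A$ is spanned by the first $r$ columns of $S$. They
remain independent at $s=0$, which proves the smoothness.

Next, let $h$ be a rational function of degree zero which extends continuously to
the nonzero points of an invariant line. Its reduced denominator is not divisible
by $\eta$. Therefore $h|_{\eta=0}$ is a rational function of $\lambda$. Being
constant for $\lambda>0$, it is constant. This applies to the entries of $\Pi_A$.

$(ii)$ Using a partition of unity, we may assume that (\ref{smith}) holds on
${\rm supp}\,\theta$ and that $y\in\ran A$ for all $s$ in question, including
$s=0$. The components of $w(s)=S(s)^{-1}y$ then satisfy $w_j=0$ for $j>r$, and
$w_j(0)=0$ if $\nu_j>0$. Put
$U_\varepsilon=\theta\rho^{-m}S_1^{-1}w^\varepsilon$, where $w_j^\varepsilon=0$
for $j>r$, and
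$$w^\varepsilon_j=w_j\ \ \text{if }\nu_j=0,\qquad
w^\varepsilon_j=s^{-\nu_j}\bigl(1-\chi(s/\varepsilon)\bigr)w_j\ \
\text{if }\nu_j>0 .$$
Then $F_\varepsilon=\theta y-AU_\varepsilon$ has the form
$s\chi(s/\varepsilon)h$ with $h\in C_0^\infty$ independent of $\varepsilon$. Thus
$\|F_\varepsilon\|_{L^2}=O(\varepsilon^{3/2})$ and
$\|\Delta F_\varepsilon\|_{L^2}=O(\varepsilon^{-1/2})$. We split the integral
defining the $W$-norm at $|x|=1/\varepsilon$. The Cauchy inequality and
Plancherel's theorem yield
$$\|F_\varepsilon\|_W\le C\bigl(\varepsilon^{-1}\|F_\varepsilon\|_{L^2}
+\varepsilon\|\Delta F_\varepsilon\|_{L^2}\bigr)=O(\varepsilon^{1/2}).
\qquad\square$$

The last step is the usual cut-off argument from the theory of spectral
synthesis. From now on $\Pi_A$ denotes the smooth extension.

\section{Multipliers with poles}

A distribution on the unit circle will be called {\it admissible} if it is a
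finite linear combination of distributions of the following types.

\smallskip

(a) A H\"older continuous function.

(b) The Dirac measure at $\varphi_0$, or $\pv\,h(\varphi)/(\varphi-\varphi_0)$.
Here the orbit of $\varphi_0$ is curved, and $h$ is smooth and supported in a
short closed arc about $\varphi_0$ which meets only curved orbits.

(c) $\pv\,hJ/(\lambda\eta)$, where $(\lambda,\eta)$ are associated with an
invariant line, and $h$ is a smooth function on the circle, even in $\lambda$ and
in $\eta$, which vanishes near $\lambda=0$.

\begin{lemma}\label{ker}
Let $T$ be admissible and let $T(1)=0$. Then, for all $f,g$ in the Schwartz
class,
\begin{equation}\label{kerin}
\Bigl|\int_0^\infty T\bigl(\hat f(\delta_t\omega)\,
\overline{\hat g(\delta_t\omega)}\bigr)\frac{dt}{t}\Bigr|
\le C\,\|f\|_{L^1}\|g\|_{L^1},
\end{equation}
where $T$ acts in the variable $\omega$.
\end{lemma}

\noindent
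{\bf Proof.} The integral converges absolutely since $T(1)=0$. We sum over scales
in the manner customary for singular integrals (cf.\ \cite{DR}). Take
$\psi\in C_0^\infty(0,\infty)$ with $\int\psi(\rho)\,d\rho/\rho=1$, and set
$$\Psi(x,\varphi)=\int_0^\infty\psi(\rho)e^{ix\cdot\delta_\rho\omega}
\frac{d\rho}{\rho},\qquad K(x)=T\bigl(\Psi(x,\cdot)\bigr).$$
Replace $t$ by $t\rho$ in (\ref{kerin}) and average against
$\psi(\rho)\,d\rho/\rho$. The integral becomes
$$\int_0^\infty\frac{dt}{t}\iint K\bigl(\delta_t(x'-x)\bigr)f(x)\,
\overline{g(x')}\,dx\,dx' .$$
So it is enough to show that
\begin{equation}\label{sum}
\sup_{x\ne0}\int_0^\infty|K(\delta_tx)|\frac{dt}{t}<\infty .
\end{equation}

First let $T$ be of type (c). It is odd in $\eta$, so $T(1)=0$. Write
$x\cdot\xi=x_\lambda\lambda+x_\eta\eta$. By (\ref{polar}) and symmetry,
$$K(x)=-\int_{\R^2}\psi(\rho)h(\varphi)\,
\frac{\sin(x_\lambda\lambda)\sin(x_\eta\eta)}{\lambda\eta}\,d\xi .$$
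Since $\psi h/\lambda\in C_0^\infty(\R^2)$, the derivative
$\partial K/\partial x_\eta$ is a Schwartz function. It vanishes for
$x_\lambda=0$, and $K$ vanishes for $x_\eta=0$. Integration in $x_\eta$ gives
$$|K(x)|\le C\min\{|x_\lambda|,|x_\lambda|^{-1}\}.$$
The dilation $\delta_t$ multiplies $x_\lambda$ by a positive power of $t$, and
(\ref{sum}) follows.

We may now assume that $T$ contains only terms of types (a) and (b) and that
$T(1)=0$. A term of type (a) contributes to $K$ the Fourier transform of a
compactly supported H\"older function. This is $O(|x|^{-\gamma})$ for some
$\gamma>0$.

For type (b) we use van der Corput's estimate: the Fourier transform of a smooth
compactly supported density on a plane curve with nonvanishing curvature is
$O(|x|^{-1/2})$, uniformly over compact smooth families of curves and densities
(\cite{St}, Ch.~VIII). Hence, on the arc in question and for $|x|\ge2$,
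$$|\Psi(x,\varphi)|\le C|x|^{-1/2},\qquad
|\partial_\varphi\Psi(x,\varphi)|\le C|x|,$$
the second bound being obvious. The Dirac measure contributes $O(|x|^{-1/2})$.
Pairing the points $\varphi_0\pm s$, we see that the principal value contributes
at most
$$C\int_0^1\min\{|x|s,|x|^{-1/2}\}\frac{ds}{s}\le C|x|^{-1/2}\log|x| .$$
Finally, $K$ is smooth and $K(0)=T(1)=0$. Altogether,
$|K(x)|\le C\min\{|x|,|x|^{-\gamma}\}$ with some $\gamma>0$. The integral in
(\ref{sum}) is constant on orbits, so we may take $|x|=1$, and then it is
uniformly bounded. $\square$

\section{Criterion for arbitrary systems}

Let $A$ and $B$ be matrices as in Section 1, of degrees $m$ and $m'$ with
$m+m'>0$. Let $Z$ be the union of their characteristic sets. By $L$ we denote the
union of the origin and of all rays contained in $Z$. The lines contained in $L$
are called characteristic. We put
\begin{equation}\label{Y}
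Y_A=\bigcap_{\xi\notin L}\ran A(\xi),\qquad
Y_B=\bigcap_{\xi\notin L}\ran B(\xi).
\end{equation}
The points of curved characteristics take part in these intersections, while the
points of straight ones do not.

Let $R$ be a matrix function of the appropriate size, homogeneous of degree
$m+m'-p$. We assume that it is locally H\"older continuous in
$\R^2\setminus\{0\}$ and infinitely differentiable near $Z$. Outside
$Z\cup\{0\}$ define
$$M=(B^+)^*R\,A^+ .$$
This matrix has degree $-p$ and satisfies $M=\Pi_BM\Pi_A$. Near an orbit
$\varphi=\varphi_0$ of $Z$ it is a smooth function divided by a power of
$\varphi-\varphi_0$. We say that the pole is at most simple if
$(\varphi-\varphi_0)M$ is smooth there. If this is so along a characteristic
line, then $\lambda\eta M$ takes constant values $M_+$ and $M_-$ on its rays
$\lambda>0$ and $\lambda<0$.

\begin{theorem}\label{main}
Inequality $(\ref{gen})$ holds for all vector functions
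$u,v\in C_0^\infty(\R^2)$ if and only if the following conditions are satisfied.

$(i)$ $R=B^*MA$ outside $Z\cup\{0\}$, and all poles of $M$ are at most simple.

$(ii)$ $M_+=M_-$ on every characteristic line.

$(iii)$ The matrix
$${\cal M}=\pv\int_0^{2\pi}M(\omega)J(\varphi)\,d\varphi$$
satisfies $\langle{\cal M}y,z\rangle=0$ for all $y\in Y_A$ and $z\in Y_B$.
\end{theorem}

\noindent
{\bf Proof.} {\it Sufficiency.} By $(i)$, the singularities of $\pv\,MJ$ at curved
orbits are of type (b). By $(ii)$, the difference $M-M_+/(\lambda\eta)$ is smooth
near both rays of a characteristic line. Hence all entries of $\pv\,MJ$ are
admissible. It remains to remove the mean value ${\cal M}$.

Consider the matrix measures $T_0$ on the circle which consist of a smooth
density and of point masses at the curved orbits of $Z$, and which satisfy
$B^*T_0A=0$. Their total masses $T_0(1)$ form a linear space ${\cal N}$. We claim
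that ${\cal M}\in{\cal N}$.

Let $E$ be a constant matrix orthogonal to ${\cal N}$ in the Hilbert--Schmidt
product. For $\omega\notin L$ put
$$E'(\omega)=E-B(\omega)B(\omega)^+\,E\,A(\omega)A(\omega)^+ .$$
The projectors here are those onto the actual ranges, also at characteristic
points. We have $B^*E'A=0$, and the Hilbert--Schmidt product of $E'$ and $E$ is
$|E'|^2$. Take $T_0=\zeta E'\,d\varphi$, where $\zeta\ge0$ is smooth and supported
outside $Z$. Take also the point mass $E'(\omega)$ at each curved orbit of $Z$.
These choices show that $E'(\omega)=0$ for all $\omega\notin L$. Therefore
$\ran E\subset Y_B$ and $\ran E^*\subset Y_A$. By $(iii)$, $E$ is orthogonal to
${\cal M}$, which proves the claim.

Choose $T_0$ with $T_0(1)={\cal M}$ and set $T=\pv\,MJ-T_0$. The entries $T_{ij}$
are admissible, $T_{ij}(1)=0$, and $B^*TA=RJ\,d\varphi$. Let $f=A(D)u$ and
$g=B(D)v$. By (\ref{polar}),
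\begin{align*}
\int_{\R^2}\langle R\hat u,\hat v\rangle\,d\xi
&=\int_0^\infty t^{m+m'}\frac{dt}{t}\int_0^{2\pi}
\langle R(\omega)\hat u(\delta_t\omega),\hat v(\delta_t\omega)\rangle J\,d\varphi\\
&=\sum_{i,j}\int_0^\infty T_{ij}\bigl(\hat f_j(\delta_t\omega)\,
\overline{\hat g_i(\delta_t\omega)}\bigr)\frac{dt}{t}.
\end{align*}
Now (\ref{gen}) follows from Lemma \ref{ker}.

\smallskip

{\it Necessity of $(i)$.} The function $R$ is locally integrable and has at most
polynomial growth. So (\ref{gen}) extends by continuity to Schwartz functions.
Let $F$ and $G$ be smooth vector functions with compact supports disjoint from
$Z\cup\{0\}$. If $\hat u=(I-A^+A)F$, then $A(D)u=0$, and (\ref{gen}) gives
$R=RA^+A$. In the same way $R=B^*(B^+)^*R$. Hence $R=B^*MA$. The choice
$\hat u=A^+F$, $\hat v=B^+G$ gives
\begin{equation}\label{test}
\Bigl|\int\langle MF,G\rangle\,d\xi\Bigr|\le C\,\|\Pi_AF\|_W\|\Pi_BG\|_W .
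\end{equation}

Suppose that the pole at $\varphi_0$ is not at most simple. Near
$\omega_0=\omega(\varphi_0)$ we then have $M=(\varphi-\varphi_0)^{-\nu}H$, where
$\nu\ge2$, $H$ is smooth, and $\langle H(\omega_0)y,z\rangle\ne0$ for some vectors
$y,z$. Let $(\tau,\sigma)$ be Cartesian coordinates centered at $\omega_0$,
tangent and normal to the orbit. Then
$\varphi-\varphi_0=c\sigma+O(\tau^2+\sigma^2)$ with $c\ne0$. Take a real
$\phi\in C_0^\infty(1,2)$, $\phi\not\equiv0$, and put
$$\theta=\phi(\varepsilon^{-2/3}\tau)\,\phi(\varepsilon^{-1}\sigma),\qquad
F=\theta y,\qquad G=\theta z .$$
On the support of $\theta$ we have
$\varphi-\varphi_0=c\sigma(1+O(\varepsilon^{1/3}))$. So the left-hand side of
(\ref{test}) is asymptotic to a positive multiple of $\varepsilon^{5/3-\nu}$ and
tends to infinity. The right-hand side is bounded, because $\|\theta\|_W$ does not
depend on $\varepsilon$ and the projectors are smooth. This contradiction proves
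$(i)$.

\smallskip

{\it Necessity of $(ii)$.} By Lemma \ref{sym}\,$(i)$, the projectors $\Pi_A$ and
$\Pi_B$ are constant on a characteristic line. Let $y$ and $z$ belong to their
ranges. For $N>1$ put
$$\chi_N(\lambda)=\chi(\lambda/N)-\chi(\lambda),\qquad
\theta=\chi_N(\lambda)\,\phi(\eta/\varepsilon),\qquad
F=\theta y,\qquad G=\theta z .$$
The norm $\|\theta\|_W$ is bounded uniformly in $N$ and $\varepsilon$. For fixed
$N$ and small $\varepsilon$ the support of $\theta$ does not meet $Z$. On this
support $\Pi_Ay-y=\eta h$, where $h\in C_0^\infty$ does not depend on
$\varepsilon$. Hence $\|\Pi_AF-F\|_W=O(\varepsilon)$, and similarly for $G$.
Letting $\varepsilon\to0$ in (\ref{test}), we obtain
$$|\langle(M_+-M_-)y,z\rangle|\int_1^2\phi(\eta)^2\frac{d\eta}{\eta}
\int_0^\infty\chi_N(\lambda)^2\frac{d\lambda}{\lambda}\le C$$
with $C$ independent of $N$. The last integral equals $\log N+O(1)$. Therefore
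$\langle(M_+-M_-)y,z\rangle=0$. Since $M_\pm=\Pi_BM_\pm\Pi_A$, this is $(ii)$.

\smallskip

{\it Necessity of $(iii)$.} Put
$$R_1=R-(\pi p)^{-1}\rho^{-p}B^*{\cal M}A .$$
The corresponding multiplier is
$M_1=M-(\pi p)^{-1}\rho^{-p}\,\Pi_B{\cal M}\Pi_A$. It satisfies $(i)$ and $(ii)$.
It also satisfies $(iii)$, because $\int_0^{2\pi}J\,d\varphi=\pi p$ and the
projectors fix the vectors of $Y_A$ and $Y_B$, respectively. By the sufficiency
part, (\ref{gen}) holds for $R_1$, and hence for $R-R_1$. Thus
$$\Bigl|\int\rho^{-p}\langle{\cal M}AU,BV\rangle\,d\xi\Bigr|
\le C\,\|AU\|_W\|BV\|_W$$
for all $U,V\in C_0^\infty(\R^2\setminus\{0\})$. Let $y\in Y_A$, $z\in Y_B$, and
$\theta\in C_0^\infty(\R^2\setminus L)$. We approximate $\theta y$ and $\theta z$
by means of Lemma \ref{sym}\,$(ii)$ and find that
\begin{equation}\label{last}
|\langle{\cal M}y,z\rangle|\int\rho^{-p}|\theta|^2d\xi\le C\,\|\theta\|_W^2 .
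\end{equation}
Let $\eta_j=0$ be the equations of the characteristic lines, and take
$$\theta=\chi_N(\rho)\prod_j\bigl(1-\chi(\eta_j/\varepsilon)\bigr).$$
The first factor is the difference of two dilates of a fixed function in
$C_0^\infty(\R^2)$. Each of the others is the Fourier transform of a measure whose
total variation does not depend on $\varepsilon$. So $\|\theta\|_W$ is uniformly
bounded. As $\varepsilon\to0$, the integral in (\ref{last}) tends to
$\pi p\log N+O(1)$. Hence $\langle{\cal M}y,z\rangle=0$. $\square$

\bigskip

\noindent
{\bf Remark 1} If $R$ is a polynomial matrix, then $(ii)$ follows from $(i)$.
Indeed, $\lambda\eta M$ is then rational of degree zero, and the argument in the
proof of Lemma \ref{sym}\,$(i)$ applies to it.

\medskip

A scalar symbol which vanishes on a curved orbit has zero range there, so the
corresponding space in (\ref{Y}) is trivial. This gives the following assertion.

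\begin{corollary}\label{curved}
Let $A$ and $B$ be scalar, and let $Z$ be nonempty and consist of curved orbits.
Then $(\ref{gen})$ holds if and only if the poles of $R/(A\overline B)$ are at
most simple.
\end{corollary}

\section{Solution of the bilinear embedding problem}

The operator $D_1^k-cD_2^l$ with $c\ne0$ is non-elliptic if its symbol vanishes at
some real $\xi\ne0$. When $k$ and $l$ are both even, this means that $c>0$.
Otherwise it means that $c$ is real. Interchanging $u$ and $v$ if necessary, we
may suppose that the non-elliptic operator in (\ref{BE}) is the first one.

\begin{theorem}\label{thBE}
Let $\alpha,\beta\ge0$ satisfy $(\ref{hom})$, let $ab\ne0$, and let
$D_1^k-aD_2^l$ be non-elliptic.

$(i)$ If $k\ne l$, then $(\ref{BE})$ holds for all $u,v\in C_0^\infty(\R^2)$ if
and only if $a\ne b$.

$(ii)$ Let $k=l$ and put $\mu=(\alpha-\beta)/k$. Then $(\ref{BE})$ holds for all
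$u,v\in C_0^\infty(\R^2)$ precisely in the following three cases:
\begin{align*}
&k\ \text{is odd},\quad \mu=0,\quad b\ \text{is real},\quad b\ne a;\\
&k\ \text{is even},\quad |\mu|=1/2,\quad b>0,\quad b\ne a;\\
&k\ \text{is even},\quad |\mu|<1/2,\quad b=-a(\cos\pi\mu)^{1/\mu}.
\end{align*}
For $\mu=0$ the last equality is to be read as $b=-a$.
\end{theorem}

\noindent
{\bf Proof.} We take $p_1=1/k$ and $p_2=1/l$, so that $m=m'=1$. By (\ref{hom}),
the weight $R=|\xi_1|^{2\alpha}|\xi_2|^{2\beta}$ has degree $2-p$. It is locally
H\"older continuous, and it is smooth near $Z$, since $Z$ does not meet the axes.
Theorem \ref{main} applies with
$$M(\xi)=\frac{|\xi_1|^{2\alpha}|\xi_2|^{2\beta}}
{(\xi_1^k-a\xi_2^l)(\xi_1^k-b\xi_2^l)} .$$
If $a=b$, there is a double pole, and (\ref{BE}) fails. Let $a\ne b$. Then the two
factors in the denominator have no common zeros except the origin, and their
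gradients do not vanish on $Z$. So all poles are simple. If $k\ne l$, the orbits
in $Z$ are curved, and $(i)$ follows from Corollary \ref{curved}.

Let $k=l$. Then $Z$ consists of rays, $Y_A=Y_B=\mathbb C$, and $J$ is constant.
Since $M(-\xi)=M(\xi)$, we have $M_+=M_-$. The substitution $t=\cot\varphi$ shows
that (\ref{BE}) is equivalent to
\begin{equation}\label{pv}
\pv\int_{-\infty}^\infty\frac{|t|^{2\alpha}\,dt}{(t^k-a)(t^k-b)}=0 .
\end{equation}
By (\ref{hom}), $\mu=(2\alpha+1)/k-1$ and $|\mu|<1$. We put $s=|t|^k$ and use
Euler's integral
\begin{equation}\label{euler}
\int_0^\infty\frac{s^\mu\,ds}{(s+c)(s+d)}
=\frac{\pi}{\sin\pi\mu}\,\frac{c^\mu-d^\mu}{c-d},
\qquad c,d\notin(-\infty,0],\quad c\ne d,
\end{equation}
with the principal branch of the power. For $\mu=0$ the right-hand side is
$(\log c-\log d)/(c-d)$. If $c<0$, the principal value is the mean of the limits
from the two half-planes. That is, $c^\mu$ has to be replaced by
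$|c|^\mu\cos\pi\mu$, and $\log c$ by $\log|c|$. The same applies to $d$. We keep
this convention to the end of the proof.

Let $k$ be even, so that $a>0$. Both half-lines in (\ref{pv}) lead to
(\ref{euler}) with $c=-a$, $d=-b$. For $\mu\ne0$ condition (\ref{pv}) becomes
$$a^\mu\cos\pi\mu=(-b)^\mu .$$
If $b>0$, this reads $(a^\mu-b^\mu)\cos\pi\mu=0$, that is, $|\mu|=1/2$. If $b$ is
not real, then $(-b)^\mu$ is not real, because $0<|\mu|<1$, and equality is
impossible. If $b<0$, equality means that $|\mu|<1/2$ and
$-b=a(\cos\pi\mu)^{1/\mu}$. For $\mu=0$ the condition is $\log a=\log(-b)$. Since
$b\ne a$, it is equivalent to $b=-a$.

Let $k$ be odd, so that $a$ is real. The negative half-line now leads to
(\ref{euler}) with $c=a$, $d=b$. Hence (\ref{pv}) means that $h(a)=h(b)$, where
$$h(c)=c^\mu-(-c)^\mu\ \ \text{if }\mu\ne0,\qquad
h(c)=\log c-\log(-c)\ \ \text{if }\mu=0 .$$
Suppose that $\mu\ne0$. For real $c\ne0$ the function
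$h(c)=(1-\cos\pi\mu)|c|^\mu\,{\rm sgn}\,c$ is real and injective. For
$c=|c|e^{\pm i\vartheta}$ with $0<\vartheta<\pi$,
$${\rm Im}\,h(c)=\pm2|c|^\mu\sin\frac{\pi\mu}{2}\,
\cos\Bigl(\mu\Bigl(\vartheta-\frac\pi2\Bigr)\Bigr)\ne0 .$$
So $h(a)\ne h(b)$. If $\mu=0$, then $h=0$ on the real axis and $h=\pm i\pi$ off
it. In this case $h(a)=h(b)$ exactly when $b$ is real. $\square$

\bigskip

\noindent
{\bf Remark 2} Let $k=l=2$. The form with the weight $|\xi_1\xi_2|$ is bounded for
the pair consisting of the wave operator $\partial_1^2-\partial_2^2$ and the
Laplacian, and is unbounded for every pair of wave operators. The form with the
weight $\xi_1^2$ is unbounded for the first pair, and is bounded for two wave
operators with different speeds.

\section{Uniform estimate without ellipticity}

Let $p_1=p_2=1$, and let the entries of $A$ be homogeneous polynomials of degree
$k\ge2$. By $\Sigma$ we denote the set of points $\omega$ of the unit circle at
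which $A(\omega)$ is not injective. If $\Sigma$ is empty, we put
${\rm dist}(\omega,\Sigma)=1$; in that case the next theorem is due to
Rai\c t\u a \cite{R}.

\begin{theorem}\label{thU}
Inequality $(\ref{unif})$ holds for all $u\in C_0^\infty(\R^2)$ if and only if
$\Sigma$ is finite,
\begin{equation}\label{dist}
|A(\omega)z|\ge c\,{\rm dist}(\omega,\Sigma)\,|z|
\end{equation}
for some $c>0$ and all $\omega$ and $z$, and
\begin{equation}\label{weak}
\pv\int_0^{2\pi}\omega^\gamma A^+(\omega)\,y\,d\varphi=0
\end{equation}
for all multi-indices $\gamma$ of order $k-2$ and all
$y\in\bigcap_{\omega\notin\Sigma}\ran A(\omega)$.
\end{theorem}

\noindent
{\bf Proof.} By duality, (\ref{unif}) is the collection of inequalities
(\ref{gen}) with $B=I$ and $R=\xi^\gamma I$, $|\gamma|=k-2$. Here
$M=\xi^\gamma A^+$. The identity $R=MA$ means that $A$ is injective at the
non-characteristic points, that is, $\Sigma$ is finite. The monomials
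$\omega^\gamma$ have no common zero on the circle. Hence all these multipliers
have at most simple poles if and only if
$|A^+(\omega)|\le C/{\rm dist}(\omega,\Sigma)$, which is (\ref{dist}). Condition
$(ii)$ of Theorem \ref{main} holds by Remark 1, and condition $(iii)$ is
(\ref{weak}). $\square$

\begin{corollary}
Let $A$ be a scalar homogeneous polynomial of degree $k\ge2$, and let the
coordinates be chosen so that $A(1,0)\ne0$. Then $(\ref{unif})$ holds if and only
if the roots of $P(t)=A(t,1)$ are all real and simple, or all lie in the open
upper half-plane, or all lie in the open lower half-plane.
\end{corollary}

\noindent
{\bf Proof.} Condition (\ref{dist}) says that the real roots are simple. Let $t_j$
be the distinct roots and $\nu_j$ their multiplicities. Let $E$ be the polynomial
of degree less than $k$ which is congruent to ${\rm sgn}\,{\rm Im}\,t_j$ modulo
$(t-t_j)^{\nu_j}$ for every $j$, where ${\rm sgn}\,0=0$. For a polynomial $q$ of
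degree at most $k-2$, the residue theorem gives
$$\pv\int_{-\infty}^\infty\frac{q(t)}{P(t)}\,dt
=\pi i\sum_j{\rm sgn}({\rm Im}\,t_j)\mathop{\rm Res}_{t_j}\frac qP
=\pi i\sum_j\mathop{\rm Res}_{t_j}\frac{qE}{P}.$$
Condition (\ref{weak}) requires this to vanish for all such $q$. It does so if $E$
is constant. If $E$ has degree $d\ge1$, it does not vanish for $q=t^{k-1-d}$. Thus
(\ref{weak}) holds exactly when all the numbers ${\rm sgn}\,{\rm Im}\,t_j$
coincide. $\square$

\bigskip

\noindent
{\bf Remark 3} For anisotropic operators the loss of ellipticity may make a false
estimate true. By Corollary \ref{curved} with $B=1$,
$$\|\partial_2^2u\|_{L^\infty}\le C\,\|(\partial_1^2-\partial_2^6)u\|_{L^1},
\qquad u\in C_0^\infty(\R^2).$$
The same inequality with the elliptic operator $\partial_1^2+\partial_2^6$ fails
by Theorem \ref{main}, because $\xi_2^2/(\xi_1^2+\xi_2^6)$ has a positive mean.

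\end{document}
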